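\documentclass{amsart}
\usepackage{amssymb,esint,enumerate}
\newcommand{\R}{\mathbb R}
\newcommand{\eps}{\varepsilon}
\newcommand{\Om}{\Omega}
\newcommand{\del}{\partial}
\newcommand{\RT}{\mathcal R_T}
\newcommand{\G}{\mathcal G}
\newcommand{\HT}{\mathcal H_T}
\newcommand{\M}{\mathcal M}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}
\allowdisplaybreaks

\title[The strange term for arbitrary holes]{The Strange Term for Arbitrary Holes in Thin Rods and Graph-like Domains}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We study the Neumann Laplacian on a rod or a graph-like domain of thickness $\eps$ in dimension $N\ge3$, with a Dirichlet condition on an arbitrary closed set. If the vertex volumes are at most comparable to the edge volumes, its resolvent lies within $C\eps$ of the resolvent of a one-dimensional Schr\"odinger operator with an explicit measure potential, and $C$ does not depend on the set. This order is optimal on every graph with a junction. On a rod we find the optimal order for holes of critical capacity.

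As applications we characterise norm-resolvent convergence and its possible limits, determine the exact order of the error for R\"osler's periodic perforation, and prove norm-resolvent and spectral convergence in all three regimes of vertex volume.
\end{abstract}
\maketitle

\section{Introduction}

Let $N\ge 3$, let $\Om_\eps=\eps\Om_0\times(0,1)$ be a thin rod, and let $T$ be a closed set of holes in it. Consider the Laplacian with Dirichlet conditions on $T$ and Neumann conditions on the rest of the boundary. We ask for which $T$ this operator is close to an operator on the interval, and how small the error is. The same questions arise when the interval is replaced by a metric graph.

In a domain of fixed size, small Dirichlet holes produce a potential, the \emph{strange term} of \cite{MK,CM}. For arbitrary holes the limit potential is a measure \cite{DM,DG}, but that theory is qualitative. Operator norm convergence and error estimates are known for periodic or well separated holes \cite{CDR,KP,Bor,Ish}. Sato \cite{Sat} has recently obtained quantitative results for arbitrary holes in the regime where the solutions tend to zero.

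Graph-like domains without holes were analysed in \cite{KZ,EP,Post}. For $N\ge3$ and comparable vertex and edge volumes, the sharp norm-resolvent error $O(\eps)$ is due to Cherednichenko, Ershova and Kiselev \cite{CEK}. Point interactions are known to arise from scaled potentials at the vertices \cite{EP2} and, in thin cylinders, from a Dirichlet condition imposed through a much thinner cylinder \cite{CLM}.

The work closest to ours is that of R\"osler \cite{Ros}. He removes balls of radius $\delta^{N/(N-2)}$ from the rod along a lattice of spacing $2\delta$ and proves norm-resolvent convergence to $-d^2/dt^2+\mu_*$, with a constant $\mu_*$ and without a rate. On graph-like domains he obtains norm-resolvent convergence for small vertex neighbourhoods. For borderline and large ones he obtains strong convergence and leaves spectral convergence open. We know of no later operator estimate for these problems.

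The present article goes further in three respects. First, it makes no assumption on the size, shape, number or position of the holes. Second, it gives optimal rates. In particular, the order $\eps$ of \cite{CEK} persists for every perforation, and the error in the main theorem of \cite{Ros} is exactly of order $\delta/\eps$. Third, it gives norm-resolvent and spectral convergence in the two remaining vertex regimes.

From Dal Maso and Garroni \cite{DG} we take the idea of reading off the potential from the torsion function $w$ and of using multiples of $w$ as test functions. Resolvent differences in nested domains were estimated through torsion functions by Bucur \cite{Buc}. The new ingredients are an exact formula for the error left after averaging over cross-sections (Lemma \ref{lem:identity}) and a weighted energy estimate which controls this error even where $w$ is small.

Sections \ref{sec:setting} and \ref{sec:main} contain the setting and the results. General estimates are collected in Section \ref{sec:general}, and the two main theorems are proved in Section \ref{sec:proof}. Section \ref{sec:norm} deals with limits and with periodic holes, Section \ref{sec:spec} with spectra, and Section \ref{sec:graph} with the different vertex regimes.

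\section{Geometric setting}\label{sec:setting}

Let $\Om_0\subset\R^{N-1}$ be a bounded connected Lipschitz domain and let $\Gamma$ be a finite connected metric graph. To an edge $e$ of length $\ell_e$ we assign the cylinder $E_e=\eps\Om_0\times(0,\ell_e)$, with longitudinal variable $t$. To a vertex $v$ we assign a bounded connected Lipschitz domain $V_v\subset\R^N$, depending on $\eps$. At a vertex of degree one we also allow $V_v=\emptyset$. The domain $\Om_\eps$ is obtained by gluing the end faces $S_{v,e}$ of the cylinders to the $V_v$. The \emph{rod} is the case of one edge of length $1$ with both $V_v$ empty. A \emph{junction} is a vertex of degree at least two.

Put $2^*=\frac{2N}{N-2}$ and $2_*=\frac{2(N-1)}{N-2}$. For nonempty $V_v$ we assume the following.
\begin{enumerate}[(V1)]
\item Each adjacent cylinder continues into $V_v$ as a collar $\eps\Om_0\times(-\eps,0)$, which meets the rest of $V_v$ only at its far end.
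\item $\|u-\fint_{V_v}u\|_{L^{2^*}(V_v)}\le C_0\|\nabla u\|_{L^2(V_v)}$ for $u\in H^1(V_v)$, with $C_0$ independent of $\eps$.
\end{enumerate}
By scale invariance of the Sobolev and trace inequalities, (V2) holds if $V_v$ is a dilate $R_\eps V$, $R_\eps\ge\eps$, of a fixed Lipschitz domain, with collars of length comparable to $\eps$ attached transversally (cf.\ \cite[Sec.~8.1]{Ros}). Scaling on the collar gives
\begin{equation}\label{eq:trace}
\|u\|_{L^{2_*}(S_{v,e})}\le C\big(\|\nabla u\|_{L^2(V_v)}+\|u\|_{L^{2^*}(V_v)}\big).
\end{equation}

Norms with an explicit domain, as above, refer to Lebesgue or surface measure. The symbols $\langle\cdot,\cdot\rangle$, $\|\cdot\|$ and $\|\cdot\|_p$ refer to the normalised measure $dm=|\eps\Om_0|^{-1}dx$. Let $\pi:\Om_\eps\to\Gamma$ collapse each cross-section to a point and each $V_v$ to $v$. The image of $m$ is
\[
m=dt+\sum_v q_v\delta_v,\qquad q_v=|V_v|/|\eps\Om_0|.
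\]
We identify a function $\phi$ on $\Gamma$ with $\phi\circ\pi$. Then $L^2(\Gamma,m)$ is a subspace of $L^2(\Om_\eps,m)$. The space $H^1(\Gamma)$ of continuous, edgewise $H^1$ functions is a subspace of $H^1(\Om_\eps)$.

The orthogonal projection $P$ onto $L^2(\Gamma,m)$ averages over the cross-sections and over the $V_v$. We write $\bar u=Pu$ and $u_\perp=u-\bar u$. Further, $\bar u_e(v)$ is the average of $u$ over $S_{v,e}$, and $\bar u_e'(v)$ is the derivative of $\bar u$ at $v$ in the direction of $e$. If $V_v=\emptyset$ we set $\bar u(v)=\bar u_e(v)$. All functions are real.

Let $T\subset\overline{\Om_\eps}$ be closed, and let $\HT$ be the closure in $H^1(\Om_\eps)$ of the functions vanishing near $T$. This space contains the Lipschitz functions vanishing on $T$ and is stable under multiplication by Lipschitz functions. Along with $u$ it contains $u_+$ and $\min\{\varphi,u_+\}$ for every $0\le\varphi\in H^1(\Om_\eps)$. Put
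\[
a(u,\varphi)=\int(\nabla u\cdot\nabla\varphi+u\varphi)\,dm .
\]
For $f\in L^2(\Om_\eps)$, define $\RT f\in\HT$ by $a(\RT f,\varphi)=\langle f,\varphi\rangle$ for all $\varphi\in\HT$. Thus $\RT$ is the resolvent at $-1$ of the perforated Laplacian, extended by zero, and $a(\RT f,\RT f)\le\|f\|^2$.

Let $\M$ be the class of nonnegative Radon measures $\mu$ given on open subsets $U$ of $\Gamma$. One may think of $\mu$ as infinite on $\Gamma\setminus U$. Let $\G_\mu$ be the solution operator in $L^2(\Gamma,m)$ of the form
\[
a_\mu(\phi,\psi)=a(\phi,\psi)+\int_U\phi\psi\,d\mu
\quad\text{on}\quad\{\phi\in H^1(\Gamma)\cap L^2(\mu):\phi=0\text{ off }U\}.
\]
A \emph{finite} $\mu$ always has $U=\Gamma$. In that case $\phi=\G_\mu f$ solves $-\phi''+\phi+\phi\mu=f$ on the edges, with the vertex conditions
\begin{equation}\label{eq:vc}
\sum_{e\ni v}\phi_e'(v)=\mu(\{v\})\phi(v)+q_v\big(\phi(v)-f(v)\big).
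\end{equation}
A number $c\ge0$ used as a measure stands for $c\,m$.

Finally, let $w=\RT1$ be the \emph{torsion function}. By Lemma \ref{lem:flux} below, $\phi\mapsto\langle1,\phi\rangle-a(w,\phi)$ is a finite nonnegative measure $\nu$ on $\Gamma$, which equals $1-\bar w+\bar w''$ on the open edges. The \emph{strange term of $T$} is the finite measure
\begin{equation}\label{eq:muT}
\mu_T=\frac{\nu}{\max\{\bar w,\eps\}} .
\end{equation}

Throughout, $\eps$ is small. Except where large vertex neighbourhoods are treated in Section \ref{sec:graph}, we assume $q_v\le Q$ for a fixed $Q$. The constants $c,C>0$ depend only on $N,\Om_0,\Gamma,C_0$ and $Q$, and never on $T$.

\section{Main results}\label{sec:main}

\begin{theorem}\label{th:main}
For every closed set $T\subset\overline{\Om_\eps}$,
\[
\|\RT-\G_{\mu_T}P\|\le C\eps .
\]
If $\Gamma$ has a junction, this order is optimal: $\|\mathcal R_\emptyset-\G_\mu P\|\ge c\eps$ for every $\mu\in\M$.
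\end{theorem}

On the rod the error is smaller in the critical regime, where the Newtonian capacity $\operatorname{cap}(T)$ is at most comparable to the volume. This regime includes the perforation of \cite{Ros}. Put
\[
\omega(\eps)=\begin{cases}\eps^{3/2},&N=3,\\ \eps^{3/2}|\log\eps|^{1/2},&N=4,\\ \eps^{(N-1)/(N-2)},&N\ge5.\end{cases}
\]

\begin{theorem}\label{th:rod}
Let $\Om_\eps$ be the rod. If $\operatorname{cap}(T)\le\Lambda\eps^{N-1}$, then
\[
\|\RT-\G_{\mu_T}P\|\le C_\Lambda\,\omega(\eps).
\]
This order is optimal. There is a ball $T$ of radius $\eps^{(N-1)/(N-2)}$ such that $\|\RT-BP\|\ge c\,\omega(\eps)$ for every bounded operator $B$ on $L^2((0,1))$.
\end{theorem}

The next theorem decides convergence in terms of a single function of one variable.

\begin{theorem}\label{th:limits}
Let $\eps\to0$ along a sequence, with $q_v\to q_v^0$. Let $T_\eps$ be closed sets with torsion functions $w_\eps$, and let $\G^0_\mu$ denote $\G_\mu$ formed with the weights $q_v^0$.
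\begin{enumerate}[(i)]
\item For $\mu\in\M$, one has $\|\mathcal R_{T_\eps}-\G_\mu P\|\to0$ if and only if $\bar w_\eps\to\G^0_\mu1$ in $L^2(\Gamma,dt)$.
\item Along a subsequence this always happens for some $\mu\in\M$. Every $\mu\in\M$ arises in this way from finite unions of balls.
\item If $\mu$ is finite, then for every $\eps$ and $T$
\[
c\,\|\bar w-\G_\mu1\|\le\|\RT-\G_\mu P\|\le C_\mu\big(\eps+\|\bar w-\G_\mu1\|\big),
\]
where $C_\mu$ depends on $\mu$ only through a bound for $\mu(\Gamma)$.
\end{enumerate}
\end{theorem}

Now consider the perforation of \cite{Ros}. Let $0<\delta<\eps$. Let $T$ be the union of the closed balls of radius $\delta^{N/(N-2)}$ around those points of $2\delta\mathbb Z^N$ in the rod whose distance from $\del\Om_\eps$ exceeds $\delta$. Let $n_\eps$ be the number of balls in one layer, let $S_N$ be the area of the unit sphere in $\R^N$, and put
\[
\mu_*=2^{-N}(N-2)S_N,\qquad \vartheta=\frac{(2\delta)^{N-1}n_\eps}{|\eps\Om_0|},\qquad\mu_\eps=\vartheta\mu_* .
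\]

\begin{theorem}\label{th:periodic}
For this perforation $\|(\RT-\G_{\mu_\eps})P\|\le C\delta$, and hence
\begin{equation}\label{eq:exact}
\|(\RT-\G_{\mu_*})P\|=\frac{|\mu_\eps-\mu_*|}{(1+\mu_\eps)(1+\mu_*)}+O(\delta).
\end{equation}
This is at most $C\delta/\eps$. If $\del\Om_0$ is of class $C^2$ and $\delta/\eps$ is small enough, it is at least $c\,\delta/\eps$.
\end{theorem}

Up to $O(\delta)$, the left side of \eqref{eq:exact} is the norm considered in \cite[Th.~6.3]{Ros}. It tends to zero exactly when $\vartheta\to1$. This holds if $\delta/\eps\to0$, but it does not follow from the condition $\delta<\eps$ stated there.

\begin{corollary}[Spectral convergence]\label{cor:spec}
Let $\lambda_k(T)$ and $\lambda_k(\mu)$ be the eigenvalues of the perforated Laplacian and of the graph operator with potential $\mu$, in increasing order. Then
\[
\sup_k\big|(1+\lambda_k(T))^{-1}-(1+\lambda_k(\mu_T))^{-1}\big|\le C\eps .
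\]
In the situation of Theorem \ref{th:rod} the bound is $C_\Lambda\omega(\eps)$. In that of Theorem \ref{th:periodic}, with $\mu_*$ in place of $\mu_T$, it is $C(\delta/\eps+\eps^2)$.
\end{corollary}

The point $-1$ is not special. The resolvent at $-z\notin[0,\infty)$ is $\RT(1+(z-1)\RT)^{-1}$, so the resolvent identity transfers Theorems \ref{th:main} and \ref{th:rod} to it, with constants depending on $z$.

\subsection*{Graph-like domains}
Theorems \ref{th:main} and \ref{th:limits} cover small and borderline vertex neighbourhoods. Large ones are treated, again for arbitrary holes, in Theorem \ref{th:large}. Corollary \ref{cor:graph} gives the limits for periodic holes in all three regimes.

\section{General estimates on $\Om_\eps$}\label{sec:general}

For $f\in L^2(\Om_\eps)$ and $u=\RT f$, we define the flux into the holes by
\[
\nu_f(\varphi)=\langle f,\varphi\rangle-a(u,\varphi),\qquad\varphi\in H^1(\Om_\eps).
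\]
It vanishes on $\HT$, and $\nu$ is the restriction of $\nu_1$ to $H^1(\Gamma)$.

\begin{lemma}\label{lem:flux}
\begin{enumerate}[(i)]
\item If $f\ge0$, then $u\ge0$ and $\nu_f(\varphi)\ge0$ for $\varphi\ge0$. Moreover $0\le w\le1$.
\item $|a(u,\varphi)|\le2\|f\|_1\|\varphi\|_\infty$ for all bounded $\varphi\in H^1(\Om_\eps)$.
\item If $f$ is a function on $\Gamma$ with $|f|\le1$, then $|u|\le w$, and $\nu_f$ restricts to a measure on $\Gamma$ with $|\nu_f|\le\nu$. One has
\begin{equation}\label{eq:nu}
\begin{aligned}
\nu_f&=f-\bar u+\bar u''\quad\text{on the open edges},\\
\nu_f(\{v\})&=q_v\big(f(v)-\bar u(v)\big)+\sum_{e\ni v}\bar u_e'(v).
\end{aligned}
\end{equation}
On each open edge, $\sup|\bar u'|$ and the total mass of $|\bar u''|$ are at most $C$.
\end{enumerate}
\end{lemma}

\begin{proof}
Testing with $u_-$ and $(w-1)_+$ gives $u\ge0$ and $w\le1$. For $y,\varphi\in H^1(\Om_\eps)$ with $\varphi\ge0$, put $\varphi_k=\min\{\varphi,ky_+\}$. Then
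\[
a(y,\varphi_k)\ge\int_{\{ky_+\ge\varphi\}}\nabla y_+\cdot\nabla\varphi\,dm+\int y_+\varphi_k\,dm ,
\]
and dominated convergence yields
\begin{equation}\label{eq:kato}
a(y_+,\varphi)\le\liminf_{k\to\infty}a(y,\varphi_k).
\end{equation}
For $y=u$ we have $a(u,\varphi_k)=\langle f,\varphi_k\rangle\le\langle f,\varphi\rangle$. This proves (i).

For $f\ge0$ it follows that $|\nu_f(\varphi)|\le\nu_f(1)\|\varphi\|_\infty\le\|f\|_1\|\varphi\|_\infty$. Splitting $f=f_+-f_-$ gives (ii).

For (iii), apply (i) to $1\pm f$ and use the Riesz representation theorem. For $\phi\in H^1(\Gamma)$ we have $a(u,\phi)=\int\bar u'\phi'\,dt+\int\bar u\phi\,dm$, and integration by parts gives \eqref{eq:nu}. The last bounds follow from $|\bar u|\le1$ and $\nu(\Gamma)\le m(\Gamma)\le C$.
\end{proof}

The energy bound alone controls the jumps of $\bar u$ at the vertices only up to $O(\eps^{1/2})$. The flux bound improves this, by the truncation method of Stampacchia \cite{Sta}.

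\begin{lemma}\label{lem:vertex}
If $\|f\|\le1$ and $u=\RT f$, then $\|u_\perp\|\le C\eps$, and $|\bar u_e(v)-\bar u(v)|\le C\eps$ for all $v$ and $e\ni v$.
\end{lemma}

\begin{proof}
On the edges we use the Poincar\'e inequality in $\eps\Om_0$. Let $V=V_v\neq\emptyset$ and $S=S_{v,e}$, and let $b$ be a median of $u$ on $V$. For $k>0$ put $\tau_k=\min\{(u-b)_+,k\}$ on $\Om_\eps$. By Lemma \ref{lem:flux}(ii),
\[
\int|\nabla\tau_k|^2dm=a(u,\tau_k)-\langle u,\tau_k\rangle\le Ck .
\]
As $\tau_k$ vanishes on half of $V$, (V2) and \eqref{eq:trace} give
\[
\|\tau_k\|_{L^{2^*}(V)}^2+\|\tau_k\|^2_{L^{2_*}(S)}\le C\eps^{N-1}k .
\]
By Chebyshev's inequality,
\[
|V\cap\{u\ge b+k\}|\le C\eps^N\Big(\frac\eps k\Big)^{\frac N{N-2}},\qquad
|S\cap\{u\ge b+k\}|\le C\eps^{N-1}\Big(\frac\eps k\Big)^{\frac{N-1}{N-2}} .
\]
We integrate over $k>\eps$ and use $|V|\ge c\eps^N$. This shows that the means of $(u-b)_+$ over $V$ and over $S$ are at most $C\eps$.

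The function $(u-b-\eps)_+$ vanishes on half of $V$, and it is nonzero on a subset of $V$ of volume at most $C\eps^N$. By H\"older's inequality and (V2), its $L^2(V)$ norm is at most $C\eps\|\nabla u\|_{L^2(V)}$. Hence $\int_V(u-b)_+^2\,dm\le2q_v\eps^2+C\eps^2$. The same estimates hold for $(u-b)_-$, and both claims follow.
\end{proof}

\begin{prop}\label{prop:perp}
On the rod, $\|(1-P)\RT\|\le C\omega(\eps)$ for every closed set $T$.
\end{prop}

\begin{proof}
Let $H=-\Delta+1$ with Neumann conditions on the unperforated rod. It commutes with $P^\perp=1-P$. The Neumann heat kernel of $\Om_0$ is at most $Cs^{-(N-1)/2}$ for $s\le1$ \cite[Sec.~2.4]{Dav}. The spectral gap of $\Om_0$, scaling and the product structure therefore give
\[
\|e^{-sH}P^\perp\|_{1\to\infty}\le C\eps^{N-1}s^{-N/2}e^{-cs/\eps^2},\qquad s>0 .
\]
Let $\|f\|\le1$, $u=\RT f$ and $\tau=\eps^{2(N-1)/(N-2)}$. Put $y=e^{-\tau H}u_\perp$ and $K=H^{-1}e^{-\tau H}P^\perp$. The spectral theorem gives $\|u_\perp-y\|^2\le\tau a(u,u)\le\tau$. By Lemma \ref{lem:flux}(ii),
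\[
\|y\|^2=a(u,Ky)\le2\|K\|_{2\to\infty}\|y\| .
\]
Finally,
\begin{align*}
\|K\|_{2\to\infty}^2=\|K^2\|_{1\to\infty}&\le\int_0^\infty s\,\|e^{-(s+2\tau)H}P^\perp\|_{1\to\infty}\,ds\\
&\le C\eps^{N-1}\int_{2\tau}^\infty s^{1-N/2}e^{-cs/\eps^2}ds\le C\omega(\eps)^2 .
\end{align*}
Since $\tau\le\omega(\eps)^2$, the claim follows.
\end{proof}

\section{Proof of Theorems \ref{th:main} and \ref{th:rod}}\label{sec:proof}

\subsection{Auxiliary results}
For finite $\mu$, let $G$ be the symmetric Green function defined by $a_\mu(G(\cdot,s),\phi)=\phi(s)$. Put $\gamma(t)=G(t,t)>0$ and $\rho=\G_\mu1=\int G(\cdot,x)\,dm(x)$. The number $\gamma(t)$ is the length scale on which $\rho$ varies near $t$.

\begin{lemma}\label{lem:green}
The following hold with constants independent of $\mu$.
\begin{enumerate}[(i)]
\item $0\le G(t,s)\le\gamma(t)\le C$ and $\int G(\cdot,s)\,d(m+\mu)=1$. Moreover, $G$ is Lipschitz in each variable with a constant $L\le C$.
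\item Every point $t$ of a closed edge lies in an interval $J$ of that edge with
\[
|J|=c\gamma(t),\qquad |J|\gamma(t)\le2\rho(t),\qquad\mu(J)\le2/\gamma(t),\qquad\sup_J\rho\le2\rho(t).
\]
\end{enumerate}
\end{lemma}

\begin{proof}
Test the equation for $G(\cdot,t)$ with its negative part, with $(G(\cdot,t)-\gamma(t))_+$ and with $1$. This gives the first assertions, where $\gamma\le C$ follows from $\|\phi\|_\infty^2\le Ca(\phi,\phi)$. On each edge the second derivative of $G(\cdot,s)$ has total mass at most $2$, which gives the Lipschitz bound.

Choose $c$ so small that $J$ fits into the edge and $L|J|\le\gamma(t)/2$. Then $G(r,t)\ge\gamma(t)/2$ for $r\in J$, and the bounds on $|J|\gamma(t)$ and $\mu(J)$ follow from the definition of $\rho$ and from (i). Also $\gamma(r)\le G(t,r)+L|J|\le2G(t,r)$.

The function $y=G(\cdot,x)-G(\cdot,r)G(r,x)/\gamma(r)$ vanishes at $r$. Hence $a_\mu(y,y_-)=y_-(x)\ge0$, so $y\ge0$. It follows that $G(t,x)\ge\frac12G(r,x)$ for all $x$, and integration over $x$ gives $\rho(r)\le2\rho(t)$.
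\end{proof}

\begin{lemma}\label{lem:identity}
Let $f$ be a function on $\Gamma$ with $|f|\le1$, let $u=\RT f$, and let $\psi$ be Lipschitz on $\Gamma$. On the edges put $F=P(w_\perp\del_tu_\perp-u_\perp\del_tw_\perp)$. Then
\begin{multline*}
\int\bar u\psi\,d\nu-\int\bar w\psi\,d\nu_f=-\int F\psi'\,dt\\
+\sum_{v}\sum_{e\ni v}\psi(v)\Big[\bar w_e'(v)\big(\bar u(v)-\bar u_e(v)\big)-\bar u_e'(v)\big(\bar w(v)-\bar w_e(v)\big)\Big].
\end{multline*}
\end{lemma}

\begin{proof}
Insert \eqref{eq:nu} and integrate by parts on each edge. The left side becomes the stated vertex sum plus
\begin{equation}\label{eq:wronski}
\int(\bar u-f\bar w)\psi\,dm+\int(\bar w\bar u'-\bar u\bar w')\psi'\,dt .
\end{equation}
Both $w\psi$ and $u\psi$ lie in $\HT$, so $a(u,w\psi)-a(w,u\psi)=\langle fw-u,\psi\rangle$. Since $\psi$ is constant on each $V_v$, this reads
\[
\int P(w\del_tu-u\del_tw)\psi'\,dt=\int(f\bar w-\bar u)\psi\,dm .
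\]
As $P(w\del_tu-u\del_tw)=\bar w\bar u'-\bar u\bar w'+F$, the expression \eqref{eq:wronski} equals $-\int F\psi'\,dt$.
\end{proof}

\subsection{Comparison of solutions}\label{sec:comparison}
We prove the upper bound in Theorem \ref{th:main}. Let $\mu=\mu_T$ and $\hat w=\max\{\bar w,\eps\}$, so that $\nu=\hat w\mu$. Let $f$ be a function on $\Gamma$ with $|f|\le1$, and let $u=\RT f$. We shall show that
\begin{equation}\label{eq:sup}
\sup_\Gamma|\bar u-\G_\mu f|\le C\eps .
\end{equation}

\subsubsection*{Step 1: a representation of the error}
By Lemma \ref{lem:vertex} we can add to $\bar u$, on each open edge, an affine function of size $O(\eps)$ so as to obtain $u_0\in H^1(\Gamma)$ with $u_0(v)=\bar u(v)$. Then $|a(u_0-u,\phi)|\le C\eps\|\phi\|_\infty$ for $\phi\in H^1(\Gamma)$. Fix $s\in\Gamma$ and take $\phi=G(\cdot,s)$. We get
\begin{equation}\label{eq:rep}
\bar u(s)-\G_\mu f(s)=a_\mu(u_0,\phi)-\langle f,\phi\rangle+O(\eps)=\int\bar u\phi\,d\mu-\int\phi\,d\nu_f+O(\eps),
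\end{equation}
where we have used $\int\phi\,d\mu\le1$. For $f=1$ the right side is $\int(\bar w-\hat w)\phi\,d\mu+O(\eps)$. Thus
\begin{equation}\label{eq:rho}
\sup_\Gamma|\bar w-\rho|\le C\eps .
\end{equation}

Let $C_P\eps$ be the Poincar\'e constant of $\eps\Om_0$. By Lemma \ref{lem:green}(i) there is a constant $K\ge1$, independent of $T$ and $\eps$, with $K\ge2C_P\|\rho'\|_\infty$. Put
\[
\theta=\rho+K\eps,\qquad\psi=\phi/\theta .
\]
Then $|\theta-\bar w|\le C\eps$ and $c\hat w\le\theta\le C\hat w$. In particular $\int\psi\,d\nu\le C\int\phi\,d\mu\le C$.

We have $\bar u\phi\mu=\bar u(\theta/\hat w)\psi\nu$, and $|\bar u(\theta/\hat w-1)|\le C\eps$ because $|\bar u|\le\hat w$. Similarly $\phi\nu_f=\theta\psi\nu_f$, where $|\nu_f|\le\nu$. So \eqref{eq:rep} becomes
\begin{equation}\label{eq:rep2}
\bar u(s)-\G_\mu f(s)=\int\bar u\psi\,d\nu-\int\bar w\psi\,d\nu_f+O(\eps).
\end{equation}

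\subsubsection*{Step 2: bounds on slopes}
Let $y$ be one of the functions $\bar u,\bar w,\rho$. On the open edges, $|y|\le C\theta$ and $|y''|\le2\,dt+C\theta\mu$. Let $J$ be the interval of Lemma \ref{lem:green}(ii), and let $J^\circ$ be its interior. For almost every $t$,
\[
|y'(t)|\le\frac{2\sup_{J^\circ}|y|}{|J|}+|y''|(J^\circ)\le C\frac{\theta(t)}{\gamma(t)} .
\]
The bound passes to the one-sided derivatives at the vertices, since $\theta$ and $\gamma$ are continuous. As $\phi\le\gamma$ and $|\phi'|\le L$, we conclude that
\[
|\psi'|\le C/\theta,\qquad\psi(v)\big(|\bar u_e'(v)|+|\bar w_e'(v)|\big)\le C .
\]
By Lemma \ref{lem:vertex}, the vertex sum in Lemma \ref{lem:identity} is therefore $O(\eps)$.

On the edges put $D_u^2=P(|\nabla u_\perp|^2)$, and define $D_w$ likewise. The Poincar\'e inequality gives $|F|\le2C_P\eps D_uD_w$. Hence \eqref{eq:rep2} and Lemma \ref{lem:identity} yield
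\begin{equation}\label{eq:almost}
|\bar u(s)-\G_\mu f(s)|\le C\eps+C\eps\int\frac{D_uD_w}{\theta}\,dt .
\end{equation}

\subsubsection*{Step 3: a weighted energy estimate}
Test the equation for $u$ with $u/\theta\in\HT$. We drop the term $\int u^2/\theta\,dm$ and the gradient terms on the $V_v$, which are nonnegative. This leaves
\[
\int\frac{D_u^2}{\theta}\,dt+\int\bar u'\Big(\frac{\bar u}{\theta}\Big)'dt-\int P(u_\perp\del_tu_\perp)\frac{\theta'}{\theta^2}\,dt\le\int\frac{\bar w}{\theta}\,dm\le C .
\]
The second integral is $O(1)$. Indeed, we may integrate by parts on each edge and use $|\bar u|\le C\theta$ together with Lemma \ref{lem:flux}(iii). The third integrand is bounded in modulus by
\[
\frac{C_P\eps\|\rho'\|_\infty}{K\eps}\,\frac{D_u^2}\theta\le\frac{D_u^2}{2\theta} .
\]
Thus $\int D_u^2/\theta\,dt\le C$. The case $f=1$ gives the same bound for $D_w$. Now \eqref{eq:almost} and the Cauchy--Schwarz inequality prove \eqref{eq:sup}.

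\subsubsection*{Step 4: the operator norm}
The operator $P\RT P-\G_\mu$ on $L^2(\Gamma,m)$ is symmetric. By \eqref{eq:sup} its norm on $L^\infty$ is at most $C\eps$. By duality and the Riesz--Thorin theorem, the same bound holds on $L^2$. Finally,
\begin{equation}\label{eq:offdiag}
\|\RT-P\RT P\|\le2\|(1-P)\RT\| ,
\end{equation}
which is at most $C\eps$ by Lemma \ref{lem:vertex}.\qed

\subsection{The rod in the critical regime}
We prove the upper bound in Theorem \ref{th:rod}. Constants may now depend on $\Lambda$.

We first show that $\bar w\ge c$. Choose a compactly supported Lipschitz function $0\le p\le1$, equal to $1$ near $T$, with $\|\nabla p\|^2_{L^2(\R^N)}\le C\eps^{N-1}$. The Sobolev trace inequality on hyperplanes and H\"older's inequality give $\bar p\le C\eps^{1/2}\le\frac12$. So $\varphi=1-p\in\HT$ satisfies $\bar\varphi\ge\frac12$ and $a(\varphi,\varphi)\le C$.

For $s\in[0,1]$ define $\zeta\in\HT$ by $a(\zeta,\xi)=\bar\xi(s)$ for all $\xi\in\HT$. Then $\zeta\ge0$, and
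\[
b:=\bar\zeta(s)=a(\zeta,\zeta)\ge\bar\varphi(s)^2/a(\varphi,\varphi)\ge c .
\]
Since $|\bar\zeta(t)-b|^2\le b|t-s|$, we obtain $\bar w(s)=a(\zeta,w)=\int\bar\zeta\,dt\ge c$.

Hence $\hat w=\bar w$ for small $\eps$. On the rod $u_0=\bar u$, so \eqref{eq:rep} holds without the error term. We apply Lemma \ref{lem:identity} with $\psi=\phi/\bar w$. Here $|\psi'|\le C$ and the vertex sum vanishes. By Proposition \ref{prop:perp},
\[
|\bar u(s)-\G_\mu f(s)|\le C\int|F|\,dt\le C\big(\|w_\perp\|\|\nabla u\|+\|u_\perp\|\|\nabla w\|\big)\le C\omega(\eps).
\]
Step 4, with Proposition \ref{prop:perp} inserted in \eqref{eq:offdiag}, completes the proof.\qed

\subsection{Optimality}
\subsubsection*{Junctions}
Fix two edge ends $e,e'$ at a junction $v$. Let $\phi$ be smooth on the closed edges and zero at all vertices. Require that $\phi_e'(v)=1$, that $\phi'_{e'}(v)=-1$, and that all other derivatives at vertices vanish. Put $f=\phi-\phi''$ on the edges and $f=0$ at the vertices. Then
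\[
a(\phi,\xi)=\langle f,\xi\rangle-\bar\xi_e(v)+\bar\xi_{e'}(v),\qquad\xi\in H^1(\Om_\eps).
\]
In particular $\phi=\G_0f$. Let $u=\mathcal R_\emptyset f$. Let $\zeta=(1-|t|/\eps)_+$ on $E_e$ and its collar, where $t=0$ on $S_{v,e}$, and let $\zeta=0$ elsewhere. Then $a(u-\phi,\zeta)=1$ and $a(\zeta,\zeta)\le3/\eps$. Since $\G_\mu\le\G_0$ for every $\mu\in\M$,
\[
\langle f,(\mathcal R_\emptyset-\G_\mu)f\rangle\ge\langle f,u-\phi\rangle=a(u-\phi,u-\phi)\ge\eps/3 .
\]
This completes the proof of Theorem \ref{th:main}.\qed

\subsubsection*{The rod}
Take disjoint balls $B_{b\eps}(x_0),B_{b\eps}(x_1)\subset\Om_\eps$ with centres on $\{t=\frac12\}$ and with $b>0$ fixed. Let $T=\overline{B_r(x_0)}$, where $r=\eps^{(N-1)/(N-2)}$.

The function $p=1-w$ equals $1$ on $T$, and $a(p,p)=\nu(\Gamma)$. Let $p_Y$ be its mean over a section $Y$ of the rod of length comparable to $\eps$ that contains $T$. Then $|p_Y|\le\sup|\bar p|\le C\nu(\Gamma)^{1/2}$. The Sobolev--Poincar\'e inequality on $Y$ gives
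\[
|1-p_Y|^2r^{N-2}\le C\eps^{N-1}\nu(\Gamma).
\]
Hence $\nu(\Gamma)\ge c$.

Choose $\chi\in C_c^\infty(B_{b\eps}(0))$ with $0\le\chi\le1$ and $\chi=1$ near $\overline{B_r(0)}$, as follows. For $N=3$ we cut off on the scale $\eps$, for $N=4$ logarithmically between the scales $r$ and $\eps$, and for $N\ge5$ on the scale $r$. Then $\int|\Delta\chi|^2dx$ is at most $C\eps^{-1}$, $C|\log\eps|^{-1}$ and $Cr^{N-4}$, respectively.

So $\zeta=\chi(\cdot-x_0)-\chi(\cdot-x_1)$ satisfies $\|\zeta-\Delta\zeta\|\le C/\omega(\eps)$. Moreover $P\zeta=P\Delta\zeta=0$ and $1-\zeta\in\HT$. Therefore
\[
c\le\nu_1(1)=\nu_1(\zeta)=-\langle w_\perp,\zeta-\Delta\zeta\rangle\le C\|w_\perp\|/\omega(\eps).
\]
Since $w_\perp=(1-P)(\RT-BP)1$ for every $B$, Theorem \ref{th:rod} is proved.\qed

\section{Norm-Resolvent Convergence}\label{sec:norm}

\subsection{Spherical holes}
We use the corrector of \cite{CM}. Let $B_i=B_d(x_i)$ be disjoint balls, each lying in one $E_e$ or one $V_v$. Suppose that $T$ contains the concentric closed balls of radii $r_i<d$. Let $p$ be the continuous function which is $1$ on the small balls, $0$ outside the $B_i$, and harmonic in between. Put
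\[
\kappa_i=\frac{(N-2)S_N}{(r_i^{2-N}-d^{2-N})\,|\eps\Om_0|}.
\]
Below, $\phi'$ and $\phi''$ are taken edgewise and are zero on the $V_v$.

\begin{lemma}\label{lem:balls}
Let $u=\RT f$. Let $\phi\in H^1(\Gamma)$ be edgewise $H^2$, with $(1-p)\phi\in\HT$. Then
\[
\nu_f(\phi)=\sum_i\kappa_i\fint_{\del B_i}u\phi+\int p\,\big[(f-u)\phi-2\phi'\del_tu-u\phi''\big]\,dm .
\]
\end{lemma}

\begin{proof}
We have $\nu_f(\phi)=\nu_f(p\phi)=\langle f-u,p\phi\rangle-\int\nabla u\cdot\nabla(p\phi)\,dm$, and
\[
\nabla u\cdot\nabla(p\phi)=\nabla p\cdot\nabla(u\phi)+p\phi'\del_tu-u\phi'\del_tp .
\]
Since $u$ vanishes on the small balls, Green's formula gives $\int\nabla p\cdot\nabla(u\phi)\,dm=-\sum_i\kappa_i\fint_{\del B_i}u\phi$. In the last term we integrate by parts in $t$.
\end{proof}

\subsection{Proof of Theorem \ref{th:limits}}
Let $m^0$ and $a^0$ be the measure and the form with the weights $q_v^0$. For fixed $\mu\in\M$, the resolvent identity shows that the kernels of $\G_\mu$ and $\G_\mu^0$ differ uniformly by $O(\max_v|q_v-q_v^0|)$.

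\subsubsection*{Compactness and part (i)}
Let $G_\eps$ be the Green function of $\mu_{T_\eps}$. By Lemma \ref{lem:green} and the Arzel\`a--Ascoli theorem, a subsequence converges uniformly to a Lipschitz function $G_*\ge0$. By \eqref{eq:rho}, $\bar w_\eps$ converges uniformly to $w_*=\int G_*(\cdot,x)\,dm^0(x)$. The measures $\nu$ belonging to $T_\eps$ then converge weakly to the measure
\[
\nu_*:\phi\mapsto\int\phi\,dm^0-a^0(w_*,\phi).
\]
Put $U=\{w_*>0\}$ and $\mu=\nu_*/w_*$ on $U$. Then $\mu_{T_\eps}\to\mu$ vaguely on $U$. The function $G_*(\cdot,s)$ vanishes off $U$. It lies in $L^2(\mu)$, because $\int G_\eps(\cdot,s)^2d\mu_{T_\eps}\le C$.

Passing to the limit, we find $a^0_\mu(G_*(\cdot,s),\phi)=\phi(s)$ for all $\phi\in H^1(\Gamma)$ with compact support in $U$. Such functions are dense in the form domain, as the truncations $\operatorname{sgn}\phi\,(|\phi|-\frac1n)_+$ show. So $G_*$ is the kernel of $\G^0_\mu$. Theorem \ref{th:main} now gives $\|\mathcal R_{T_\eps}-\G_\mu P\|\to0$ along the subsequence. This proves the first half of (ii).

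Any $\mu\in\M$ is recovered from $w_*=\G^0_\mu1$ by the two formulas $U=\{w_*>0\}$ and $\mu=\nu_*/w_*$. For the first, note that its Green function is continuous, nonnegative, and positive at $(t,t)$ for $t\in U$. The second is the equation for $w_*$. Hence if $\bar w_\eps\to\G^0_\mu1$, then all subsequences have the same limit $\mu$. The converse in (i) follows by applying the operators to $1$.

\subsubsection*{Every $\mu$ occurs}
First let $\mu=\sum_j\alpha_j\delta_{t_j}$ be a finite sum with $\alpha_j>0$. Choose disjoint balls $B_j=B_{b\eps}(x_j)$ in the cylinders with $\pi(x_j)\to t_j$, and choose radii $r_j$ with $\kappa_j=\alpha_j$. Let $T_\eps$ be the union of the small balls. Then $\|p\|^2\le C_\mu\eps$. The trace and Poincar\'e inequalities on the scale $\eps$ give
\[
\fint_{\del B_j}|w_\eps-\bar w_\eps(\pi(x_j))|\le C\eps^{1/2}.
\]
Lemma \ref{lem:balls}, with $f=1$ and edgewise smooth $\phi$, shows that every limit $w_*$ satisfies $\nu_*=w_*\mu$. That is, $w_*=\G^0_\mu1$, and (i) applies.

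By a diagonal argument, it remains to approximate $\G^0_\mu1$, for general $\mu\in\M$, by the corresponding functions of such sums. For finite $\mu$, weak approximation of the measure suffices, because $H^1(\Gamma)$ embeds compactly in $C(\Gamma)$. For general $\mu$, take compact sets $K_n\uparrow U$ and increasing finite sets $Z_n$ whose union is dense in $\Gamma\setminus U$. The forms of the finite measures $\mu|_{K_n}+n\sum_{t\in Z_n}\delta_t$ increase to $a^0_\mu$. So their resolvents converge strongly to $\G^0_\mu$, by the monotone convergence theorem for closed forms \cite{Sim}.

\subsubsection*{Part (iii)}
For the lower bound, apply the operators to $1$. For the upper bound put $\rho=\G_\mu1$ and $d=\rho-\G_{\mu_T}1$. By Theorem \ref{th:main} and \eqref{eq:rho}, it suffices to show that $\|\G_\mu-\G_{\mu_T}\|\le C_\mu\|d\|$.

Since $\gamma\ge1/a_\mu(1,1)$, Lemma \ref{lem:green}(ii) gives $\rho\ge1/C_\mu$. Let $f,g\in L^2(\Gamma,m)$ have norm at most $1$, and put $y=\G_\mu f/\rho$ and $\phi=\G_{\mu_T}g$. By Lemma \ref{lem:green}(i), the functions $y,y',\phi,\phi'$ are bounded by $C_\mu$.

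Test the equations for $\rho y$ and $\rho$ with $\xi/\rho$ and $y\xi/\rho$, respectively, and subtract. This gives
\[
\int y'\xi'\,dt=\langle h,\xi\rangle\quad\text{for }\xi\in H^1(\Gamma),\qquad h=\frac{f-y+2y'\rho'}{\rho},\qquad\|h\|\le C_\mu .
\]
Therefore
\begin{align*}
\langle(\G_\mu-\G_{\mu_T})f,g\rangle&=\int\rho y\phi\,d(\mu_T-\mu)=a_{\mu_T}(d,y\phi)\\
&=a_{\mu_T}(dy,\phi)+\int y'(d'\phi-d\,\phi')\,dt\\
&=\langle dy,g\rangle+\langle h,d\,\phi\rangle-2\int d\,y'\phi'\,dt ,
\end{align*}
which is at most $C_\mu\|d\|$ in modulus.\qed

\subsection{Proof of Theorem \ref{th:periodic}}
In Lemma \ref{lem:balls} take $d=\delta$ and $r_i=\delta^{N/(N-2)}$. Then
\[
\kappa_i|\eps\Om_0|=\frac{\mu_*(2\delta)^N}{1-\delta^2},\qquad
\int_{B_i}p^2dx\le C\delta^2\int_{B_i}|\nabla p|^2dx\le C\delta^2|B_i| .
\]
For $\xi\in H^1(B_i)$, split off the mean of $\xi$ and use $0\le p\le1$ and the Poincar\'e inequality. This gives $\|p\xi\|_{L^2(B_i)}\le C\delta\|\xi\|_{H^1(B_i)}$, which we apply to $\xi=u,\phi,\phi'$. Moreover, the means of $u\phi$ over $\del B_i$ and over $B_i$ differ by at most $C\delta\fint_{B_i}|\nabla(u\phi)|$.

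Put $\sigma=(2\delta)^N|B_\delta|^{-1}\sum_i1_{B_i}$. Lemma \ref{lem:balls} now gives
\begin{equation}\label{eq:sigma}
\Big|\nu_f(\phi)-\mu_*\int\sigma u\phi\,dm\Big|\le C\delta\|f\|\big(\|\phi\|+\|\phi'\|+\|\phi''\|\big).
\end{equation}
This estimate also holds on graph-like domains, with a constant independent of the $q_v$.

We claim that on the rod
\begin{equation}\label{eq:discrepancy}
\Big|\int(\sigma-\vartheta)\xi\,dm\Big|\le C\delta\big(\|\xi\|_1+\|\nabla\xi\|_1\big),\qquad\xi\in W^{1,1}(\Om_\eps).
\end{equation}
Extend $\xi_\perp$ to $\R^{N-1}\times(0,1)$, slice by slice, with a rescaled extension operator for $\Om_0$. The extension satisfies $\|\nabla\xi_\perp\|_1+\eps^{-1}\|\xi_\perp\|_1\le C\|\nabla\xi\|_1$.

The cubes of side $2\delta$ around the $x_i$ fill a product set $D'\times D''$. Here $|D'|=\vartheta|\eps\Om_0|$, and $D''\subset(0,1)$ has length at least $1-3\delta$. The symmetric difference of $D'$ and $\eps\Om_0$ lies within distance $C\delta$ of $\del(\eps\Om_0)$. In particular $|\vartheta-1|\le C\delta/\eps$.

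By the Poincar\'e inequality on the cubes, replacing $\sigma$ by $1_{D'\times D''}$ costs at most $C\delta\|\nabla\xi\|_1$. After this replacement, $\bar\xi$ contributes at most $3\delta\vartheta\sup|\bar\xi|$. Since $\xi_\perp$ has mean zero on each cross-section, it contributes at most the integral of $|\xi_\perp|$ over a lateral boundary layer of width $C\delta$. That integral is at most $C\delta(\|\nabla\xi_\perp\|_1+\eps^{-1}\|\xi_\perp\|_1)$. This proves \eqref{eq:discrepancy}.

For $g\in L^2((0,1))$ take $\phi=\G_{\mu_\eps}g$, whose $H^2$ norm is at most $C\|g\|$. By \eqref{eq:sigma} and \eqref{eq:discrepancy} with $\xi=u\phi$,
\[
|\langle f,(\RT-\G_{\mu_\eps})g\rangle|=|\mu_\eps\langle u,\phi\rangle-\nu_f(\phi)|\le C\delta\|f\|\|g\| .
\]
This is the first assertion. Formula \eqref{eq:exact} follows from the spectral theorem for the Neumann Laplacian on $(0,1)$. The upper bound follows from $|\vartheta-1|\le C\delta/\eps$.

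For the lower bound put $h=\delta/\eps$, and let $\mathbf n$ be the unit normal of $\del\Om_0$. We show that
\begin{equation}\label{eq:count}
(1-\vartheta)|\Om_0|\ge h\int_{\del\Om_0}\big(1-\max_k|\mathbf n_k|\big)\,dS-Ch^2 .
\end{equation}
The integral is positive, since $N-1\ge2$ and the normal of a compact $C^2$ boundary takes every direction. So \eqref{eq:count} and \eqref{eq:exact} give the lower bound.

The number $\vartheta|\Om_0|$ is $(2h)^{N-1}$ times the number of points of $2h\mathbb Z^{N-1}$ in $\Om_0$ at distance more than $h$ from the boundary. We count these points with a smooth partition of unity. A weight $\chi$ with compact support in $\Om_0$ contributes $\int\chi+O(h^2)$, by the midpoint rule.

Near the support of any other weight $\chi\ge0$ we may assume, after permuting and reflecting coordinates, that $\Om_0=\{(y,z):z>g(y)\}$ with $g\in C^2$. Put $\ell=(1+|\nabla g|^2)^{1/2}$. By Taylor's formula, the counted points satisfy $z\ge g(y)+h\ell(y)-Ch^2$. By the midpoint rule, $2h$ times the sum of $\chi$ over the counted points in the column above $y$ is at most
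\[
\int_{g+h\ell-h}^\infty\chi\,dz+Ch^2=\int_{g}^\infty\chi\,dz-h(\ell-1)\chi(y,g(y))+O(h^2).
\]
As functions of $y$, the first term is in $C_c^2$ and the coefficient of $h$ is in $C^1_c$. So the sum over the columns can be replaced by an integral, with error $O(h^2)$. Finally, $(\ell-1)\,dy=(1-|\mathbf n_{N-1}|)\,dS$. Summing over the weights gives \eqref{eq:count}.\qed

\begin{remark}
The proof of Theorem \ref{th:periodic} does not use that the interval is bounded. The theorem therefore holds on the half-line and on the line as well, an extension suggested in \cite[Sec.~9]{Ros}.
\end{remark}

\section{Spectral Convergence}\label{sec:spec}

We prove Corollary \ref{cor:spec}, with the convention that a missing eigenvalue equals $\infty$. The operators $\RT$ and $\G_\mu P$ are compact and nonnegative on the same Hilbert space. By the min-max principle, their $k$-th eigenvalues differ by at most $\|\RT-\G_\mu P\|$. This gives the first two bounds.

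On the rod, let $Pf=0$ and $u=\RT f$. Then $a(u,u)=\langle f,u_\perp\rangle\le C\eps\|f\|\|\nabla u\|$, so $\|(1-P)\RT(1-P)\|\le C\eps^2$. Hence
\[
\|\RT-\G_{\mu_*}P\|\le2\|(\RT-\G_{\mu_*})P\|+C\eps^2 ,
\]
and Theorem \ref{th:periodic} gives the third bound.\qed

\section{Graph-like Domains}\label{sec:graph}

\subsection{Large vertex neighbourhoods}
We now drop the bound $q_v\le Q$. Assume that $q=\min_vq_v\ge1$, and put $R=\max_v|V_v|^{1/N}$.

Regard each $E_e$ as a rod of length $\ell_e$. Let $T_e$ be the union of $T\cap\overline{E_e}$ and both end faces, and let $\mu_e$ be the strange term of $T_e$. Let $1_v$ be the indicator function of $V_v$, and put $\beta_v=\langle\RT1_v,1_v\rangle/q_v\in[0,1]$. We use the splitting $L^2(\Gamma,m)=\bigoplus_eL^2(e)\oplus\bigoplus_v\R1_v$.

\begin{theorem}\label{th:large}
With $C$ independent of $T$ and of the $q_v$,
\[
\Big\|\RT-\Big(\bigoplus_e\G_{\mu_e}\oplus\bigoplus_v\beta_v\Big)P\Big\|\le C\big(q^{-1/2}+\eps^{1/2}+R\big).
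\]
\end{theorem}

\begin{proof}
Let $T'=T\cup\bigcup_v\overline{V_v}$. Then $\mathcal R_{T'}$ is the direct sum of the operators $\mathcal R_{T_e}$ on the cylinders, and it is zero on the $V_v$. By Theorem \ref{th:main}, each $\mathcal R_{T_e}$ is within $C\eps$ of $\G_{\mu_e}P$.

Let $\|f\|\le1$, $u=\RT f$ and $h=u-\mathcal R_{T'}f$. Then $a(h,\cdot)=0$ on $\mathcal H_{T'}$. For $0\le\phi\in C_c^\infty(e)$, the functions $\min\{\phi,kh_\pm\}$ lie in $\mathcal H_{T'}$. So \eqref{eq:kato} gives $a(h_\pm,\phi)\le0$, and hence $P|h|$ is convex on $e$.

At the ends of $e$, the function $P|h|$ equals $\fint_{S_{v,e}}|u|$. By (V2) and \eqref{eq:trace}, this is at most $|\bar u(v)|+C\eps^{1/2}\le q^{-1/2}+C\eps^{1/2}$. The Poincar\'e inequality bounds $h_\perp$ by $C\eps$ on the cylinders. Thus the norm of $h$ on the cylinders is at most $C(q^{-1/2}+\eps^{1/2})$. By symmetry, this settles all blocks of $\RT$ except the one acting from the $V_v$ to the $V_v$.

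By (V2) and H\"older's inequality, $\|(1-P)\RT\|\le C(R+\eps)$. It therefore remains to bound $\langle\RT1_v,1_{v'}\rangle/(q_vq_{v'})^{1/2}$ for $v\ne v'$. Let $\chi_{v'}$ be affine on the edges, equal to $1$ at $v'$ and equal to $0$ at all other vertices. The function $u=\RT1_v$ satisfies $0\le u\le1$, and $a(u,\chi_{v'})\le0$ by Lemma \ref{lem:flux}(i). Hence
\[
0\le\langle u,1_{v'}\rangle\le-\int\bar u'\chi_{v'}'\,dt\le C .
\]
So these entries are $O(1/q)$.
\end{proof}

\subsection{Periodic holes in the three regimes}
Let each $V_v$ consist of a dilate $R_\eps V$, with $\eps\le R_\eps\to0$, and of collars as in Section \ref{sec:setting}. The domain $V$ may depend on $v$. As in \cite{Ros}, we perforate every $E_e$ and every $R_\eps V$ by balls of radius $\delta^{N/(N-2)}$. Their centres are the points of a cubic lattice of spacing $2\delta$ at distance more than $\delta$ from the boundary of that piece.

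\begin{corollary}\label{cor:graph}
Assume that $\delta/\eps\to0$.
\begin{enumerate}[(i)]
\item If $R_\eps^N/\eps^{N-1}$ has a finite limit, then $\|\RT-\G_{\mu_*}P\|\to0$.
\item If $R_\eps^N/\eps^{N-1}\to\infty$, and $\Delta_e^{\mathrm D}$ denotes the Dirichlet Laplacian on $e$, then
\[
\Big\|\RT-\Big(\bigoplus_e(-\Delta_e^{\mathrm D}+1+\mu_*)^{-1}\oplus\bigoplus_v(1+\mu_*)^{-1}\Big)P\Big\|\to0 .
\]
\end{enumerate}
In both cases the eigenvalues converge. In case (ii) the limit spectrum consists of the Dirichlet eigenvalues of the edges shifted by $\mu_*$, together with one copy of $\mu_*$ for each vertex.
\end{corollary}

\begin{proof}
The density $\sigma$ in \eqref{eq:sigma} is bounded. Counting lattice points shows that $\bar\sigma\rightharpoonup1$ on the edges, and that $\bar\sigma(v)\to1$ unless $q_v\to0$.

(i) By \eqref{eq:sigma} and Lemma \ref{lem:vertex}, $\nu(\phi)=\mu_*\int\bar\sigma\bar w\phi\,dm+O(\eps)$ for edgewise smooth $\phi\in H^1(\Gamma)$. So every limit $w_*$ of $\bar w$ satisfies $\nu_*=\mu_*w_*m^0$. This forces $w_*=(1+\mu_*)^{-1}=\G_{\mu_*}1$, and Theorem \ref{th:limits}(iii) applies.

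(ii) We apply the same argument to the rod $E_e$ with the set $T_e$, taking $\phi\in C_c^\infty(e)$. Every limit of the averaged torsion function solves $-w_*''+(1+\mu_*)w_*=1$ and vanishes at both ends. By Theorems \ref{th:limits}(i) and \ref{th:main}, $\G_{\mu_e}\to(-\Delta_e^{\mathrm D}+1+\mu_*)^{-1}$ in norm.

Next take $f=1_v$ and $\phi=\chi_v$ in \eqref{eq:sigma}, whose right side is then $O(\delta q_v)$. Since $0\le u\le1$ and $\|\nabla u\|^2\le q_v$,
\[
\nu_f(\chi_v)=q_v(1-\beta_v)+O(1),\qquad\int\sigma u\chi_v\,dm=q_v\bar\sigma(v)\beta_v+O(Rq_v+1).
\]
Hence $\beta_v\to(1+\mu_*)^{-1}$, and Theorem \ref{th:large} gives the claim. The eigenvalues converge by the argument of Section \ref{sec:spec}.
\end{proof}

For sources that vanish at the vertices, the condition \eqref{eq:vc} in case (i) reads $\sum_e\phi_e'(v)=(1+\mu_*)q_v\phi(v)$. In the borderline regime this is the strange vertex condition of \cite{Ros}, now obtained in the norm-resolvent sense.

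\section{Conclusion}

Whatever the holes are, the perforated Laplacian on a thin domain with small or borderline vertex neighbourhoods is described, up to $O(\eps)$, by a quantum graph with the potential \eqref{eq:muT}. We have proved that our rates are optimal on graphs with a junction, on the rod in the critical regime, and for the periodically perforated rod.

Two quantitative questions remain open. On a rod whose holes have capacity much larger than $\eps^{N-1}$, the transversal error is still $O(\omega(\eps))$ by Proposition \ref{prop:perp}, but we bound the longitudinal error only by $O(\eps)$. We do not know whether a different choice of the measure always achieves $O(\omega(\eps))$ there. We also make no claim that the rate in Theorem \ref{th:large} is sharp.

\end{document}
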